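# THE QUANTUM BOOMERANG EFFECT AND ITS LONG-TIME TAIL IN THE ONE-DIMENSIONAL ANDERSON MODEL

Claude

*Autonomous unpublished manuscript*

In this paper a wave packet launched with a nonzero velocity in a one-dimensional random lattice is analyzed at large times. For every bounded single-site distribution with a density, and at every strength of the disorder, the mean center of mass is shown to return to its initial position. Its displacement is $(A\ln t+B)/t^2+O(t^{-2-\delta})$, where $A$ is given explicitly by the density of states and the Lyapunov exponent. The result follows from a closed equation for the transfer matrices at two distinct energies, whose solution is expanded with a power-law remainder as the energies merge. The expansion is then used to show that the mean square displacement approaches its limit at the rate $\ln t/t$.

**1. Introduction.** A classical particle launched into a disordered medium forgets its velocity after a few collisions, and its mean position settles about one mean free path away. Prat, Delande and Cherroret [17] predicted that a localized quantum particle behaves differently: its mean position advances, turns around and comes back to the starting point. Using the diagrammatic method of Berezinskii [1] for weak disorder in one dimension, they obtained the law

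$$(1.1)\qquad \bar x(t)\approx 64\,l_s\,\frac{\tau^2\ln (t/4\tau)}{t^2},\qquad t\gg\tau,$$

where $l_s$ and $\tau$ are the scattering mean free path and time. This quantum boomerang effect was studied on the lattice in [20], and it has been observed with ultracold atoms [18]. A companion prediction is that the mean square displacement saturates at the rate $\ln t/t$ [15].

Localization in one dimension is well understood [4, 12]. Together with reflection and time-reversal symmetry it shows that the *time average* of the displacement vanishes; see [9, 16] for the symmetry argument. It does not show that the displacement has a limit, and it gives no rate. The rate is governed by the resonant pairs of eigenfunctions responsible for Mott's law $\omega^2\ln^2\omega$ for the conductivity [1, 10, 14]. Klein, Lenoble and Müller [11] proved the upper bound $\omega^2|\ln\omega|^3$ for a frequency average of the conductivity. However, even the exact leading term in Mott's law would not imply (1.1). An oscillating correction of relative size $1/|\ln\omega|$ contributes to $\bar x(t)$ at the same order, and a singularity at a nonzero frequency could contribute more. We are not aware of an earlier proof of (1.1).

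In this paper we prove the return and the $\ln t/t^2$ law for the Anderson model on $\mathbb Z$. No time average, energy filter or weak-disorder limit is taken. We obtain the coefficient at all strengths of the disorder, and it reproduces the constant 64 when the usual weak-disorder formulas are inserted. We do not compute the coefficient of $1/t^2$, and we do not treat singular single-site distributions or continuous media.

We express the mean velocity through moments at distinct energies, which satisfy closed equations. This reduction goes back to Halperin [7] and is standard for waves in random media [5, 6]. The main work concerns the singular limit in which the two energies merge. We treat it with two scaling vector fields, in the spirit of the degeneration calculus of [13].

**2. The two-energy transfer operator.** We consider on $\ell^2(\mathbb Z)$ the operator

$$(2.1)\qquad (H\psi)(x)=-\psi(x+1)-\psi(x-1)+V_x\psi(x).$$

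The $V_x$ are independent and identically distributed, their law has a density, and $|V_x|\le V_{\max}$. After a shift of the energy we may assume that $\mathbb E V_x=0$. We denote by $N(E)$ the integrated density of states and by $\gamma(E)$ the Lyapunov exponent. We fix a compact interval $I$ whose interior contains the spectrum.

For a real solution of $Hu=Eu$ we write $Y(x)=(u(x),u(x-1))=r(x)(\cos\theta(x),\sin\theta(x))$. Then

$$Y(x+1)=T(V_x-E)Y(x),\qquad T(v)=\begin{pmatrix}v&-1\\1&0\end{pmatrix},\qquad JT^{-1}J=T,$$

where $J$ exchanges the two coordinates. Angles are lifted to $\mathbb R$ continuously in all the parameters. For $r(0)=1$ and $0\le x<n$ we have the usual identities

$$(2.2)\qquad \frac{\partial\theta(n)}{\partial\theta(0)}=\frac1{r(n)^2},\qquad \frac{\partial\theta(n)}{\partial V_x}=-\frac{u(x)^2}{r(n)^2},\qquad \frac{\partial\theta(n)}{\partial E}=\sum_{x'=0}^{n-1}\frac{u(x')^2}{r(n)^2}.$$

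For $z\in\mathbb C$ let $\mathcal T_z\varphi(\theta)=\mathbb E[r(1)^{-z}\varphi(\theta(1))]$, where $Y(0)=(\cos\theta,\sin\theta)$ and $\varphi\in C(\mathbb R/\pi\mathbb Z)$. The following one-energy facts are proved in the Appendix.

LEMMA 2.1. *Uniformly in $\theta(0)$ and for $E$ in compact sets, the following hold.*

(1) *We have $\gamma\ge c>0$, $\mathbb E\,r(n)^{-2}\le C$ and $\mathbb E\,r(n)^{-1}\le Ce^{-cn}$.*

(2) *The fixed functions of $\mathcal T_2$ are the multiples of a smooth probability density $\varphi_0$. Those of $\mathcal T_0$ are the multiples of $\varphi_1=1$. Moreover*

$$(2.3)\qquad \gamma=\int_0^\pi\varphi_0(\tfrac\pi2-\theta)\,\mathbb E\ln r(1)\,d\theta=-\int_0^\pi\mathbb E\big[r(1)^{-2}\varphi_0(\theta(1))\ln r(1)\big]d\theta .$$

(3) *For $\iota\in\{0,1\}$ the function $\zeta(1-\mathcal T_{2-2\iota+2\zeta})^{-1}$ is holomorphic and $O(1+|\zeta|)$ in a strip $|\operatorname{Re}\zeta|\le\delta_0$. Its value at $\zeta=0$ maps $\varphi_\iota$ to $(2\iota-1)\varphi_\iota/(2\gamma)$.*

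We now take two solutions $u_1,u_2$ in the same potential, at energies $E\in I$ and $E+\omega$, with $0<\omega\le|I|$. We write $\mathbf Y=(Y_1,Y_2)$, $\theta=\theta_1$ and $\alpha=\theta_2-\theta_1$. The Wronskian satisfies

$$(2.4)\qquad W=\det(Y_1,Y_2)=r_1r_2\sin\alpha,\qquad W(x+1)=W(x)+\omega u_1(x)u_2(x).$$

Constants are uniform in $E$ and $\omega$ unless otherwise stated.

Let $\mathcal H_j$, $j=0,1,2$, be the space of functions such that $f(\lambda_1Y_1,\lambda_2Y_2)=(\lambda_1\lambda_2)^{-j}f(Y_1,Y_2)$ for real $\lambda_i\neq0$. We identify $f$ with its restriction $f(\theta,\alpha)$ to unit vectors. This is $\pi$-periodic in $\theta$, and $f(\theta,\alpha+\pi)=(-1)^jf(\theta,\alpha)$. We define

$$Pf(\mathbf Y)=\mathbb E[f(\mathbf Y(1))\mid \mathbf Y(0)=\mathbf Y],\qquad \check f(\theta,\alpha)=f(\tfrac\pi2-\theta,\pi-\alpha),$$

so that $\check f=(-1)^jf\circ J$. The symbol $\int$ without limits denotes the integral over $(\theta,\alpha)\in[0,\pi)^2$. On $\mathcal H_2$ it is invariant under $SL_2\times SL_2$. Therefore

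$$(2.5)\qquad \int \check g\,Pf=\int (Pg)^{\vee}f,\qquad f\in\mathcal H_j,\ g\in\mathcal H_{2-j}.$$

The one-step map $(\theta,\alpha,\omega)\mapsto(\theta(1),\alpha(1),\omega)$ is a diffeomorphism that is smooth up to $\omega=0$. It preserves the set $\mathcal C=\{\omega=0,\ \sin\alpha=0\}$. The fields

$$(2.6)\qquad \partial_\theta,\qquad \sin\alpha\,\partial_\alpha,\qquad \omega\,\partial_\alpha$$

generate the smooth fields that are tangent to $\mathcal C$ and have no $\partial_\omega$ component. The map therefore transforms each of them into a smooth combination of them. For a $\pi$-periodic weight $w>0$, let $\|f\|_{m,w}$ be the supremum of $|Zf|/w$ over $(\theta,\alpha)$ and over all products $Z$ of at most $m$ fields (2.6). We call $w$ *admissible* if one step increases it at most by a constant factor, for all $|V_0|\le V_{\max}$. In that case $P$ is uniformly bounded in each norm $\|\cdot\|_{m,w}$.

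The next lemma, also proved in the Appendix, is a two-energy version of the smoothing that underlies [19]. The essential point is its uniformity as $\omega\to0$.

LEMMA 2.2. *For every $\eta>0$ there is a decomposition $P^4=S+R$ such that, for $m\ge0$, $p\in\{1,2\}$ and admissible $w$,*

$$\|Sf\|_{m,w}\le C\eta\|f\|_{m,w}+C_\eta\|f\|_{m-1,w},\qquad \|Rf\|_{m+1,w}\le C_\eta\|f\|_{m,w},$$

$$\sup|Rf|\le C_\eta\,\omega^{-1/p}\|f\|_{L^p}.$$

*Here $C$ does not depend on $\eta$. For $m=0$ the term $\|f\|_{m-1,w}$ is absent and $f$ need only be bounded and measurable.*

LEMMA 2.3. (1) *On $\mathcal H_1$ we have $|P^nf|_*\le Ce^{-cn}|f|_*$, where $|f|_*=\sup_\theta\|f(\theta,\cdot)\|_{L^2(0,\pi)}$.*

(2) *There is $n_0\le C(1+|\ln\omega|)$ such that $P^{n_0}$ halves the oscillation of every bounded $f\in\mathcal H_0$, and halves the $L^1$ norm of every $f\in\mathcal H_2$ with $\int f=0$. There is a unique $h\in\mathcal H_2$ with $Ph=h$ and $\int h=1$, and $\check h$ is the stationary density of $(\theta,\alpha)$ modulo $\pi$.*

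(3) *The functions $h$ and $q=\sum_{n\ge0}P^n(Wh)\in\mathcal H_1$ are smooth in $(\theta,\alpha)$. For $\omega$ bounded away from zero and bounded $f\in\mathcal H_2$, we have $P^nf\to h\int f$ uniformly.*

PROOF. For $f\in\mathcal H_1$ and fixed $Y_1$, the $L^2$ norm of $f(Y_1,\cdot)$ is invariant under $SL_2$. Minkowski's inequality gives $|P^nf|_*\le|f|_*\sup_\theta\mathbb E\,r_1(n)^{-1}$, which proves (1).

Consider two trajectories with the same potential and different initial angles. Conservation of the Wronskian at each energy and the Cauchy–Schwarz inequality give $\mathbb E|\sin(\theta_i(n)-\tilde\theta_i(n))|^{1/2}\le Ce^{-cn}$. For $f\in\mathcal H_0$, the function $Rf$ has Lipschitz constant at most $C_\eta\omega^{-1}\sup|f|$. Hence

$$\operatorname{osc}P^{n+4}f\le (C\eta+C_\eta\omega^{-1}e^{-cn})\sup|f|.$$

We subtract a constant from $f$, and choose first $\eta$ and then $n$. This proves the statement on $\mathcal H_0$, and the rest of (2) follows from (2.5).

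By Lemma 2.2 and Hennion's theorem [8], the essential spectral radius of $P$ on $C^m$ is less than one. Thus $1-P$ is Fredholm of index zero. On $\mathcal H_1$ it is injective by (1), hence invertible. On $\mathcal H_2$ it is not onto, so its kernel is nontrivial and $h\in C^m$. The uniform convergence follows from (2) and the bound $\sup|P^4f|\le\frac12\sup|f|+C\omega^{-1}\|f\|_{L^1}$. □

Let $Z$ be a function of $\mathbf Y(x_-),\dots,\mathbf Y(x_+)$ that is quadratic in each of $u_1$ and $u_2$. We set

$$\langle Z\rangle=\int\check h(\mathbf Y)\,\mathbb E\big[Z\,h(\mathbf Y(x_+))\mid\mathbf Y(x_-)=\mathbf Y\big].$$

This does not depend on the choice of $x_\pm$, and it is invariant under translations. It is also invariant under reflections, as one sees by taking $\mathbf Y(x_+)$ as the variable of integration. Our quantities of interest are, for $\ell\ge0$,

$$(2.7)\qquad F_\ell(E,\omega)=\sum_{x\in\mathbb Z}\langle O_\ell\,W(x)\rangle,\qquad O_\ell=u_1(\ell)u_2(-1)-u_1(-1)u_2(\ell).$$

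Define the operators

$$\mathcal O_\ell f=\mathbb E[O_\ell f(\mathbf Y(\ell))],\qquad \mathcal Q_\ell f=\mathbb E\Big[O_\ell\Big(\sum_{x=0}^{\ell}W(x)-W(0)-W(\ell)\Big)f(\mathbf Y(\ell))\Big],$$

where the expectations are conditional on $\mathbf Y(0)$. By (2.5) the terms $x\le0$ in (2.7) add up to $\int\check q\,\mathcal O_\ell h$. The convergence is exponential, uniformly for $\omega$ bounded away from zero. The reflection $x\mapsto\ell-1-x$ changes $O_\ell$ into $-O_\ell$ and $W(x)$ into $-W(\ell-x)$, so the terms $x\ge\ell$ have the same sum. Therefore

$$(2.8)\qquad F_\ell=2\int q\,(\mathcal O_\ell h)^\vee+\int\check h\,\mathcal Q_\ell h .$$

**3. The return of the center of mass.**

3.1. *The main result.* Let $\psi_0$ be a unit vector that decays faster than any exponential. This includes Gaussian packets. We set $\psi(t)=e^{-itH}\psi_0$ and

$$\bar x(t)=\mathbb E\sum_x x\,|\psi(t,x)|^2 .$$

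The initial state enters the result through the entire function

$$(3.1)\qquad \mathcal M(E)=\sum_{\ell\ge0}K_\ell\,U_\ell(-E/2),\qquad K_\ell=\operatorname{Im}\sum_y\overline{\psi_0(y)}\,\psi_0(y+\ell+1),$$

where $U_\ell(\cos k)=\sin((\ell+1)k)/\sin k$ are the Chebyshev polynomials.

PROPOSITION 3.1. *There are $\delta>0$ and $B\in\mathbb R$ such that, as $t\to+\infty$,*

$$(3.2)\qquad \frac{\bar x(t)-\bar x(-t)}2=\frac{A\ln t+B}{t^2}+O(t^{-2-\delta}),\qquad A=\pi\int_{\mathbb R}\frac{N'(E)^2}{\gamma(E)^3}\,\mathcal M(E)\,dE .$$

*In particular, let $\psi_0(x)=g(x-x_c)e^{ik_0x}$, with $g$ real and even and $x_c\in\frac12\mathbb Z$. Then*

$$(3.3)\qquad \bar x(t)=x_c+\frac{A\ln t+B}{t^2}+O(t^{-2-\delta}).$$

For example, the packet $(\delta_0+e^{ik_0}\delta_1)/\sqrt2$ has $\mathcal M=\frac12\sin k_0$. If $0<k_0<\pi$, then $A>0$ at every disorder, and the packet returns from the side toward which it was launched.

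The proof rests on the following expansion, which is established in Section 4. We write $L=\ln(1/\omega)$.

PROPOSITION 3.2. *The function $N$ is $C^1$. The functions $G_\ell=F_\ell/\omega^2$ are smooth in $\omega$, and for all $k\ge0$ and $\varepsilon>0$,*

$$(3.4)\qquad |(\omega\partial_\omega)^kG_\ell|\le C_{k,\varepsilon}^{\ell+1}\,\omega^{-\varepsilon}.$$

*There are $\delta>0$ and functions $a_\ell(E),b_\ell(E)$, bounded by $C^{\ell+1}$, such that*

$$(3.5)\qquad G_\ell(E,\omega)=\frac{N'(E)^2}{2\gamma(E)^3}\,U_\ell(-E/2)\,L^2+a_\ell(E)L+b_\ell(E)+O(C^{\ell+1}\omega^\delta).$$

Given this expansion, the proof of Proposition 3.1 has three steps:

(1) identification of the Fourier transform of the mean velocity away from zero frequency,

(2) exclusion of a contribution from zero frequency,

(3) inversion of the Fourier transform.

3.2. *Proof of Proposition 3.1.* The mean velocity is $v(t)=\bar x'(t)=\mathbb E\sum_xj(t,x)$, where $j(t,x)=2\operatorname{Im}\overline{\psi(t,x-1)}\psi(t,x)$. Let $\chi\in C_c^\infty(I)$ be equal to one on the spectrum, and set

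$$\mathcal G(\omega)=2\sum_{\ell\ge0}K_\ell\int_I\chi(E)\chi(E+\omega)G_\ell(E,\omega)\,dE .$$

The first two steps show that

$$(3.6)\qquad \frac{v(t)+v(-t)}2=\int_0^\infty\omega^2\mathcal G(\omega)\cos(\omega t)\,d\omega .$$

By (3.4) both sides are continuous under truncation of $\psi_0$, so we may assume in these steps that $\psi_0$ has finite support.

*Step 1. Distinct energies.* We use Carmona's averaging over the boundary condition [3]. Let $H_{b,\beta}$ be the restriction of $H$ to $[-b,b]$ with the conditions $u(-b-1)=0$ and $u(b+1)=u(b)\cot\beta$. Let $u(\cdot,E)$ be the solution with $Y(-b)=(1,0)$. The eigenvalues of $H_{b,\beta}$ are the roots of $\theta(b+1)=\beta$ modulo $\pi$. By the last identity in (2.2),

$$\psi_b(t):=\frac1\pi\int_0^\pi\chi(H_{b,\beta})e^{-itH_{b,\beta}}\psi_0\,d\beta=\frac1\pi\int_I\chi(E)e^{-itE}\,\frac{u(\cdot,E)\sum_yu(y,E)\psi_0(y)}{r(b+1,E)^2}\,dE .$$

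We have $\|\psi_b(t)\|\le1$, and $\psi_b(t)\to\psi(t)$ as $b\to\infty$ by strong resolvent convergence. We insert this formula in the current at $x$, take the even part in $t$ and symmetrize in the two energies. The result is

$$2\int_0^\infty\! d\omega\,\cos(\omega t)\int_I dE\,\chi(E)\chi(E+\omega)\sum_{y<z}\operatorname{Im}\big(\overline{\psi_0(y)}\psi_0(z)\big)\frac{Z_{x,y,z}}{\pi^2r_1(b+1)^2r_2(b+1)^2},$$

where $Z_{x,y,z}=(u_1(z)u_2(y)-u_1(y)u_2(z))\,W(x)$.

We now take expectations and use the Markov property. To the right of the sites involved, the iterates of $(\pi r_1r_2)^{-2}\in\mathcal H_2$ converge uniformly to $h$. To the left, the law of the angles converges in total variation to $\check h$. The expectation of the last fraction therefore tends to $\langle Z_{x,y,z}\rangle$, uniformly for $\omega$ bounded away from zero.

We sum over $|x|\le X$ and test against a Schwartz function of $t$ whose Fourier transform has compact support in $\mathbb R\setminus\{0\}$. We then let $b\to\infty$ and $X\to\infty$, in this order. It follows that the difference of the two sides of (3.6) has a Fourier transform supported at zero. This difference is bounded, so it is constant.

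*Step 2. Zero frequency.* Almost surely $H$ has pure point spectrum [4]. Its eigenvalues are simple and its eigenfunctions can be chosen real, so they carry no current. Hence the time average of $j(t,x)$ tends to zero for each $x$. The orbit of $\psi_0$ is precompact, so $\sup_t\sum_{|x|>X}|j(t,x)|\to0$ as $X\to\infty$. By dominated convergence the time average of $v$ tends to zero. The right-hand side of (3.6) tends to zero by the Riemann–Lebesgue lemma. The constant therefore vanishes, and (3.6) holds.

*Step 3. Inversion.* Integrating (3.6) gives

$$\frac{\bar x(t)-\bar x(-t)}2=\int_0^\infty\omega\,\mathcal G(\omega)\sin(\omega t)\,d\omega .$$

Let $\chi_0\in C_c^\infty(\mathbb R)$ be equal to one near zero. By Proposition 3.2,

$$\mathcal G(\omega)=\chi_0(\omega)\Big(\frac A\pi L^2+A_1L+A_0\Big)+\mathcal R(\omega),$$

where $\mathcal R$ is smooth for $\omega>0$, has bounded support and is $O(\omega^{\delta})$ for some $\delta\in(0,1)$. We interpolate between this bound and (3.4) on unit intervals of the variable $L$. This gives $(\omega\partial_\omega)^k\mathcal R=O(\omega^{\delta/2})$ for all $k$.

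We split the integral of $\omega\mathcal R\sin(\omega t)$ smoothly at $\omega\approx1/t$ and integrate three times by parts in the outer part. Both parts are $O(t^{-2-\delta/2})$. For the main terms we use

$$\int_0^\infty\chi_0(\omega)\,\omega^{z-1}\sin(\omega t)\,d\omega=\Gamma(z)\sin(\pi z/2)\,t^{-z}+O(t^{-3}),$$

which holds uniformly for complex $z$ near 2. Differentiating at $z=2$, we see that $1$, $L$ and $L^2$ contribute $0$, $\pi/(2t^2)$ and $\pi(\ln t-\Gamma'(2))/t^2$, respectively. This proves (3.2).

Finally, the map $\psi(x)\mapsto\overline{\psi(2x_c-x)}$ fixes $g(x-x_c)e^{ik_0x}$ up to a phase, preserves the law of $H$ and reverses time. Thus $\bar x(-t)=2x_c-\bar x(t)$, and (3.3) follows. □

**4. The expansion at small frequency.** We now prove Proposition 3.2. We take $\alpha\in[0,\pi)$ and divide this interval into two *sides*:

- On $[0,\pi/2)$ we set $\iota=0$ and $y=\alpha$.
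- On $[\pi/2,\pi)$ we set $\iota=1$ and $y=\pi-\alpha$.

We also set

$$\rho=(\sin^2\alpha+\omega^2)^{1/2},\qquad\sigma=\omega/\rho,\qquad a=\alpha+\omega,\qquad w_j=\rho^{1-j-\iota}\asymp a\rho^{-j},$$

and we write $\hat f=f/w_j$ for $f\in\mathcal H_j$.

The following picture may help the reader. The angle $\alpha$ crosses multiples of $\pi$ only upward. A resonant pair of eigenfunctions corresponds to one passage from the layer $\alpha\approx\omega$ to the layer $\pi-\alpha\approx\omega$. Most of the passage takes place in two intermediate regions, one on each side, where $\sigma$ and $\rho$ are both small. Each has length $L$ in the variable $s=\ln y$ and is crossed at mean speed $2\gamma$.

By (2.2) and (2.4), one step satisfies $0\le\alpha(1)\le Ca$ and $\rho(1)\asymp\rho$. Hence $a^\nu\rho^{\nu'}$ is admissible for $\nu\ge0$ and $\nu'\in\mathbb R$. In particular $w_j$, $\rho^\delta w_j$ and $\sigma^\delta w_j$ are admissible.

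The notation $f\lesssim w$ means that $|f|\le C_\varepsilon\omega^{-\varepsilon}w$ for every $\varepsilon>0$. The exponent $\delta\in(0,1)$ may decrease from line to line. It never depends on $E$ or $\ell$.

4.1. *Weighted estimates.*

LEMMA 4.1. *Let $j\in\{1,2\}$, and let $f\in\mathcal H_j$ be of class $C^m$, or bounded and measurable if $m=0$. Then*

$$\|f\|_{m,w_j}\lesssim\|(1-P)f\|_{m,w_j}+\mathbf 1_{j=2}\ \omega\Big|\int f\Big| .$$

PROOF. Let $g=(1-P)f$. We begin with $m=0$ and normalize the right-hand side to one. We have $|w_1|_*\le C\omega^{-1/2}$ and $\int w_2\le C\omega^{-1}$. Lemma 2.3 thus gives $\|f\|_{L^2}\lesssim\omega^{-1/2}$ if $j=1$, and $\|f\|_{L^1}\lesssim\omega^{-1}$ if $j=2$. In both cases Lemma 2.2 yields

$$(4.1)\qquad Rf\lesssim\omega^{-j}.$$

This has the right size in the layer $\pi-\alpha\approx\omega$. To reach the other values of $\alpha$, we fix $\varepsilon\in(0,\frac12)$ and use the admissible weight $w=a^{1-2\varepsilon}\rho^{\varepsilon-j}$. It differs from $w_j$ by a factor between $c\omega^\varepsilon$ and $C\omega^{-\varepsilon}$.

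We claim that there are $n$, $C_*$ and $\omega_0>0$ such that

$$(4.2)\qquad \mathbb E\big[(r_1r_2)(n)^{-j}\,w(n)\big]\le\tfrac12w(0)\qquad\text{if }\omega\le\omega_0\text{ and }0\le\alpha\le\pi-C_*\omega .$$

With $\mathcal N=r_1r_2\rho\ge|W|$ we have

$$(4.3)\qquad\frac{(r_1r_2)(n)^{-j}\,w(n)}{w(0)}=\Big(\frac{\mathcal N(0)}{\mathcal N(n)}\Big)^{j-\varepsilon}(r_1r_2)(n)^{-\varepsilon}\Big(\frac{a(n)}{a(0)}\Big)^{1-2\varepsilon}.$$

Recall that $W(n)=\sin\alpha+\omega\sum_{x<n}u_1(x)u_2(x)$. Given $n\ge2$, choose $C_*$ so large that $W(n)\ge\rho/3$ for $C_*\omega\le\alpha\le\pi-C_*\omega$. For $\alpha\le C_*\omega$ the sum is at least $u_1(0)^2+u_1(1)^2-C_n\omega$. If $\omega_0$ is small, this exceeds a positive constant independent of $n$. In both cases $\mathcal N(n)\ge c\,\mathcal N(0)$, with $c$ independent of $n$.

Next, (2.2), Lemma 2.1(1) and the Markov property give $\mathbb E\,a(n)\le Cn\,a(0)$. By Hölder's inequality the expectation of (4.3) is at most

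$$C\big(\mathbb E(r_1r_2)(n)^{-1/2}\big)^{2\varepsilon}(Cn)^{1-2\varepsilon}\le Cne^{-2c\varepsilon n}.$$

Taking $n$ large proves (4.2).

Where (4.2) applies we write $f=\sum_{i<n}P^ig+P^nf$. At all other points $w\asymp\omega^{\varepsilon-j}$. There we write $f=\sum_{i<4}P^ig+Sf+Rf$, with $\eta$ small, and use (4.1). Together these give $\|f\|_{0,w}\le\frac12\|f\|_{0,w}+C\omega^{-2\varepsilon}$, which proves the case $m=0$.

For $m\ge1$, Lemma 2.2 with $\eta$ small gives $\|f\|_{m,w_j}\le C\|g\|_{m,w_j}+C\|f\|_{m-1,w_j}$. The lemma follows by induction. □

Let $D_0=\omega\partial_\omega$. We denote by $\mathcal S_j$ the set of families $f\in\mathcal H_j$, smooth in $(\theta,\alpha,\omega)$ for $\omega>0$, such that $\|D_0^kf\|_{m,w_j}\lesssim1$ for all $k$ and $m$. Then

$$(4.4)\qquad h/\omega\in\mathcal S_2,\qquad q/\omega\in\mathcal S_1 .$$

Indeed, $(1-P)h=0$, $\int h=1$ and $(1-P)q=Wh$. Lemma 4.1, applied to difference quotients, shows that $h$ and $q$ are smooth in $\omega$. By the chain rule, the iterated commutators of $D_0$ with $P$ involve only the fields (2.6), with smooth bounded coefficients. We apply $D_0^k$ to the three equations, and (4.4) follows from Lemma 4.1 by induction on $k$.

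4.2. *The two scalings.* Away from the layers the natural variable is $y$, and inside them it is $y/\omega$. The corresponding scaling fields are $D_0$ and $D_1=\omega\partial_\omega+y\partial_y$. We say that a function $u(\theta,y,\omega)$ on one side is *steady* if

$$u\lesssim1,\qquad D_0u\lesssim\sigma^\delta,\qquad D_1u\lesssim\rho^\delta .$$

Products of steady functions are steady. We call $f\in\mathcal H_j$ steady if $\hat f$ is steady on both sides.

LEMMA 4.2. *A steady function $u$ has a limit $u^*(\theta)$ in the intermediate region, in the sense that $u-u^*\lesssim(\sigma+\rho)^\delta$. For $k=0,1$,*

$$\int_0^{\pi/2}u\,(\ln\rho)^k\,\frac{dy}\rho=(-1)^k\,u^*\,\frac{L^{k+1}}{k+1}+p_k(L)+O(\omega^\delta),$$

*where $p_k$ is a polynomial of degree at most $k$ with bounded coefficients.*

PROOF. Integration along the flows of $D_0$ and $D_1$ gives bounded functions $u^{\rm out}(y)$ and $u^{\rm in}(\xi)$ such that

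$$u-u^{\rm out}(y)\lesssim\sigma^\delta,\qquad u-u^{\rm in}(y/\omega)\lesssim\rho^\delta .$$

The field $D_0+D_1$ is tangent to the curve $\omega=y^2$, on which $\sigma\asymp\rho\asymp y$. Along this curve $u$ therefore converges to a limit $u^*$ at a power rate. It follows that $u^{\rm out}(y)=u^*+O(y^\delta)$ and $u^{\rm in}(\xi)=u^*+O((1+\xi)^{-\delta})$. This proves the first statement.

We split the integral at $y=\sqrt\omega$. Up to an error $O(\omega^\delta)$, we may replace $(u,\rho)$ by $(u^{\rm out},\sin y)$ in the upper part. In the lower part we may replace it by $(u^{\rm in}(\xi),\omega\sqrt{1+\xi^2})$, with $\xi=y/\omega$. We then subtract $u^*\int_\omega^1(\ln y)^k\,dy/y$. The remaining integrals converge at a power rate as $y\to0$ and $\xi\to\infty$, and their coefficients have degree at most $k$ in $L$. □

For $f\in\mathcal H_j$ we write $\Delta_if=w_jD_i\hat f$. Let $\mathcal Kf=\mathbb E[\mu f(\mathbf Y(\ell))]$ be one of the operators $P$, $W$, $\mathcal O_\ell$, $\mathcal Q_\ell$. The multiplier $\mu$ is smooth in $(\theta,\alpha,\omega)$ and vanishes on $\mathcal C$ to order $k=0,1,1,2$, respectively.

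LEMMA 4.3. *The operator $\mathcal K$ maps $\mathcal S_j$ into $\mathcal S_{j-k}$. For $f\in\mathcal S_j$,*

$$\Delta_0\mathcal Kf-\mathcal K\Delta_0f\lesssim\sigma w_{j-k},\qquad\Delta_1\mathcal Kf-\mathcal K\Delta_1f\lesssim\rho\,w_{j-k}.$$

*In particular $\mathcal Kf$ is steady if $f$ is. All constants grow at most exponentially in $\ell$.*

PROOF. The first and last statements follow from the chain rule and admissibility. We have $\Delta_0=D_0+O(\sigma^2)$. When $D_0$ falls on $\mu(r_1r_2)^{-j}$ it gives $O(\sigma\rho^k)$. When it falls on $\alpha(\ell)$ it produces $O(\omega)\partial_\alpha f\lesssim\sigma w_j$. This proves the first estimate.

The second estimate is trivial unless $\rho$ is so small that $\alpha(0),\dots,\alpha(\ell)$ stay near one multiple $n\pi$ of $\pi$. There $D_1$ is the Euler field in the variables $(\alpha-n\pi,\omega)$. Taylor's formula gives

$$D_1\alpha(\ell)=\alpha(\ell)-n\pi+O(\rho^2),\qquad (D_1-k)\big(\mu(r_1r_2)^{-j}\big)=O(\rho^{k+1}).$$

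Thus $(D_1-k)\mathcal Kf-\mathcal KD_1f\lesssim\rho w_{j-k}$. On $\mathcal H_j$ we have $\Delta_1=D_1-(1-j-\iota)+O(\rho^2)$, so it remains to consider the trajectories along which $\iota$ changes. It can only change from 1 to 0. In that case $w_j$ decreases by a factor of order $\rho$, so these trajectories are also covered by the error term. □

If $\sigma+\rho$ is small, then (2.4) shows that one step does not change the side. It sends $s=\ln y$ to $s-2\ln r+O(\sigma+\rho)$, where $r=r_1(1)$. Hence, for $f\in\mathcal S_j$,

$$(4.5)\qquad\widehat{Pf}-\bar P_\iota\hat f\lesssim\sigma+\rho,\qquad \bar P_\iota u(\theta,s)=\mathbb E\big[r^{2\iota-2}\,u(\theta(1),s-2\ln r)\big].$$

The next lemma is a renewal theorem with remainder for $\bar P_\iota$.

LEMMA 4.4. *Let $f\in\mathcal S_j$ and $g=(1-P)f$. Assume that $\hat g-c\,\varphi_\iota\lesssim(\sigma+\rho)^\delta$ on the side $\iota$, where $c=c(E)$ is bounded. Then on this side*

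$$y\partial_y\hat f-\frac{(2\iota-1)c}{2\gamma}\,\varphi_\iota\lesssim(\sigma+\rho)^\delta .$$

PROOF. We may assume that $\delta<\delta_0$. Let $u=\hat f\,\mathbf 1_{\omega\le y\le1}$, regarded as a function of $s\in\mathbb R$ with values in $C(\mathbb R/\pi\mathbb Z)$. By (4.5), on the whole line,

$$(1-\bar P_\iota)u-c\varphi_\iota\lesssim(e^s+\omega e^{-s})^\delta .$$

The transform $u\mapsto\int_{\mathbb R} e^{-\zeta s}u\,ds$ turns $\bar P_\iota$ into $\mathcal T_{2-2\iota+2\zeta}$. Let $k_\tau$ be a smooth compactly supported mollifier of width $\tau\le1$, with transform $\tilde k(\tau\zeta)$. Then $k_\tau'*u=\mathcal E_\tau*(1-\bar P_\iota)u$, where the kernel $\mathcal E_\tau$ has the transform

$$\tilde k(\tau\zeta)\,\zeta\,(1-\mathcal T_{2-2\iota+2\zeta})^{-1}.$$

By Lemma 2.1(3) and a shift of the contour, $\|\mathcal E_\tau(s)\|\le C\tau^{-2}e^{-\delta_0|s|}$. The integral of $\mathcal E_\tau$ maps $\varphi_\iota$ to $(2\iota-1)\varphi_\iota/(2\gamma)$. Moreover $k_\tau'*u-\partial_s\hat f\lesssim\tau$ where $\sigma+\rho$ is small. The quantity to be estimated is therefore $\lesssim\tau+\tau^{-2}(\sigma+\rho)^\delta$. We take $\tau=(\sigma+\rho)^{\delta/3}$. □

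The last tool matches the two scalings. It avoids solving the limit equations in the layers.

LEMMA 4.5. *Let $j\in\{1,2\}$, and let $e_0,e_1\in\mathcal H_j$ be bounded and measurable for each $\omega$. Assume that*

$$e_1-e_0\lesssim(\sigma+\rho)^\delta w_j,\qquad(1-P)e_0\lesssim\sigma^\delta w_j,\qquad(1-P)e_1\lesssim\rho^\delta w_j .$$

*If $j=2$, assume also that $\int e_1\lesssim1$. Then $e_0\lesssim\sigma^{\delta/2}w_j$ and $e_1\lesssim\rho^{\delta/2}w_j$.*

PROOF. Let $e=e_1$ where $\rho\le\sigma$, and $e=e_0$ elsewhere. Then $e-e_0\lesssim\sigma^\delta w_j$ and $e-e_1\lesssim\rho^\delta w_j$. Both weights are admissible and $\sigma\rho=\omega$, so

$$(1-P)e\lesssim\min(\sigma,\rho)^\delta w_j\le\omega^{\delta/2}w_j .$$

If $j=2$, we also have $\omega\int e\lesssim\omega+\omega\int\rho^\delta w_2\lesssim\omega^\delta$. Lemma 4.1 gives $e\lesssim\omega^{\delta/2}w_j$. The conclusion follows because $\omega\le C\min(\sigma,\rho)$. □

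4.3. *The stationary density.* We use the function $\nu(\theta,\alpha)=\int_\theta^{\theta+\alpha}\varphi_0$. By (2.2) and $\mathcal T_2\varphi_0=\varphi_0$, it satisfies $\mathbb E\,\nu(\theta(1),\alpha(1))=\nu(\theta,\alpha)$ when $\omega=0$.

LEMMA 4.6. *The function $N$ is $C^1$. The family $h/\omega$ is steady, and its limit on the side $\iota$ is $c\,\varphi_\iota$, where $c=N'(E)/(2\gamma)$.*

PROOF. Let $f=h/\omega$ and $e_i=\Delta_if$. The first three hypotheses of Lemma 4.5 follow from Lemma 4.3 and from Lemma 4.4 with $g=0$.

We check the fourth. On the side $\iota=1$ we have $e_1-(D_1+2)f\lesssim1$ and

$$\int_0^{\pi/2}(D_1+2)f\,dy=(D_0+1)\int_0^{\pi/2}f\,dy+\tfrac\pi2f\big|_{y=\pi/2}.$$

The integral of $w_2$ over the side $\iota=0$ is $\lesssim1$, and $(D_0+1)\int f=(D_0+1)\omega^{-1}=0$. Hence $\int e_1\lesssim1$, and $f$ is steady. By (4.5) its limit on the side $\iota$ is fixed by $\mathcal T_{2-2\iota}$, so it has the form $c_\iota\varphi_\iota$.

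We find $c_0$ and $c_1$ by computing the flux of $\alpha$ in two ways. Let $\Omega(\theta,\alpha)$ be bounded for $0\le\alpha<\pi$, and extend it by $\Omega(\theta,\alpha+\pi)=\Omega(\theta,\alpha)+1$. By Sturm's oscillation theorem, $\alpha(n)/\pi$ counts, up to a bounded error, the eigenvalues in $(E,E+\omega]$ of $H$ restricted to $n$ sites. Stationarity then gives

$$(4.6)\qquad N(E+\omega)-N(E)=\int\check h\,\big(\mathbb E\,\Omega(\theta(1),\alpha(1))-\Omega\big).$$

First take $\Omega=\mathbf 1_{\alpha>\pi-\sqrt\omega}$ on $[0,\pi)$. Only the region $\pi-\alpha\asymp\sqrt\omega$ contributes. There $\check h\,d\alpha=\omega(c_0\varphi_0(\frac\pi2-\theta)+O(\omega^\delta))\,ds$. The integral in $s$ of the increment of $\Omega$ is $2\ln r+O(\sqrt\omega)$. By the first formula in (2.3), the right-hand side of (4.6) is $2\gamma c_0\omega+O(\omega^{1+\delta})$.

Next take $\Omega=\nu\,\mathbf 1_{\alpha>\sqrt\omega}$ on $[0,\pi)$. Its mean increment vanishes for $\alpha\le\sqrt\omega/C$. It is $O(\omega)$ on the set $C\sqrt\omega\le\alpha<\pi$, whose $\check h$-measure is $\lesssim\sqrt\omega$. In the remaining region,

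$$\check h\,d\alpha=\omega(c_1+O(\omega^\delta))e^{-s}ds,\qquad \nu=e^s(\varphi_0(\theta)+O(\sqrt\omega)).$$

The right-hand side of (4.6) is therefore

$$-2c_1\omega\int_0^\pi\mathbb E\big[r^{-2}\varphi_0(\theta(1))\ln r\big]d\theta+O(\omega^{1+\delta})=2\gamma c_1\omega+O(\omega^{1+\delta}).$$

Thus the difference quotients of the continuous function $N$ converge uniformly, and $N'=2\gamma c_0=2\gamma c_1$. □

4.4. *The correlation function.* Define $\Phi\in\mathcal H_1$ and $\lambda$ by

$$\Phi=\frac{\nu}{\sin\alpha},\quad\lambda=L-\ln\rho\quad(\iota=0),\qquad\qquad\Phi=\frac\nu\rho,\quad\lambda=L+\ln\rho\quad(\iota=1).$$

The function $\Phi$ is steady, with limits $\varphi_\iota$. The function $\lambda$ measures the distance in $s$ that remains before the end of the passage. It satisfies

$$(4.7)\qquad D_0\lambda=-1+O(\sigma^2),\qquad D_1\lambda=-2(1-\iota)+O(\rho^2).$$

LEMMA 4.7. *With $\kappa=c/(2\gamma)$, the function $q/\omega-\kappa\lambda\Phi$ is steady.*

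PROOF. Let $f=q/\omega$. By Lemmas 4.3 and 4.6, $(1-P)f=Wh/\omega$ is steady, with limits $c\varphi_\iota$. We apply Lemma 4.5 to

$$e_0=\Delta_0f+\kappa\Phi,\qquad e_1=\Delta_1f+2\kappa(1-\iota)\Phi .$$

We have $\hat e_1-\hat e_0=y\partial_y\hat f-(2\iota-1)\kappa\hat\Phi$, which is $\lesssim(\sigma+\rho)^\delta$ by Lemma 4.4. In view of Lemma 4.3, the other two hypotheses reduce to

$$(1-P)\Phi\lesssim\sigma w_1,\qquad(1-P)\big((1-\iota)\Phi\big)\lesssim\rho\,w_1 .$$

The first bound is trivial unless $\sigma$ is small. In that case it holds because $\nu/W$ is invariant under $P$ at $\omega=0$, and turning on $\omega$ changes each term by $O(\sigma w_1)$.

The second bound is trivial unless $\rho$ is small. On the side $\iota=0$ it then follows from $\Phi=\varphi_0+O(\rho)$ and $\mathcal T_2\varphi_0=\varphi_0$. On the side $\iota=1$ it holds because $(1-\iota)\Phi$ is bounded and $\rho w_1=1$.

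Lemma 4.5 now gives $\hat e_0\lesssim\sigma^\delta$ and $\hat e_1\lesssim\rho^\delta$. Together with (4.7) and $\lambda\lesssim1$, this proves the lemma. □

PROOF OF PROPOSITION 3.2. Let $g_\ell=\mathcal O_\ell h/\omega$. By (2.8),

$$G_\ell=2\int\frac q\omega\,\check g_\ell+\int\frac{\check h}\omega\,\mathcal Q_\ell\frac h\omega .$$

The reflection $f\mapsto\check f$ exchanges the sides and preserves $y$, and $w_1\check w_1=\check w_2w_0=1/\rho$. Since $\int\rho^{-1}\lesssim1$, the bound (3.4) follows from (4.4) and Lemma 4.3.

By Lemmas 4.3, 4.6 and 4.7, the integrand on each side has the form

$$\rho^{-1}\big(2\kappa\lambda\,u+u'\big),\qquad u=\rho\,\Phi\,\check g_\ell ,$$

where $u$ and $u'$ are steady, with constants at most $C^{\ell+1}$.

It remains to compute the limit of $u$. Let $\mathsf s$ be the solution at energy $E$ with $\mathsf s(-1)=0$ and $\mathsf s(0)=1$. Then $O_\ell=\mathsf s(\ell)\sin\alpha+O(C^\ell\omega)$. The limit of $\hat g_\ell$ on the side $\iota$ is thus

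$$c\,\mathbb E\big[\mathsf s(\ell)\,r_1(\ell)^{2\iota-2}\varphi_\iota(\theta(\ell))\big].$$

Independence and $\mathbb EV_x=0$ give $\mathbb E\,\mathsf s(\ell)=U_\ell(-E/2)$, which we abbreviate as $U$. For $\iota=1$ the limit is the constant $cU$, and in $u^*$ it is multiplied by $\varphi_0$. For $\iota=0$ its integral in $\theta$ is $cU$ by (2.2), and in $u^*$ it is multiplied by 1. Hence $\int_0^\pi u^*d\theta=cU$ on both sides.

By Lemma 4.2, $G_\ell$ is a quadratic polynomial in $L$ up to an error $O(C^{\ell+1}\omega^\delta)$. Its leading coefficient is

$$2\kappa\,cU\Big(\frac32+\frac12\Big)=\frac{2c^2U}\gamma=\frac{N'(E)^2\,U}{2\gamma^3}.$$

This proves (3.5). □

**5. Weak disorder and the mean square displacement.**

5.1. *Comparison with the diagrammatic formula.* Let $\tilde\psi_0(k)=\sum_x\psi_0(x)e^{-ikx}$. Inside the unperturbed band, (3.1) reads

$$\mathcal M(-2\cos k)=\frac{|\tilde\psi_0(k)|^2-|\tilde\psi_0(-k)|^2}{4\sin k}.$$

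The usual weak-disorder approximations are $N'\approx1/(2\pi\sin k)$ and $\gamma\approx1/(4l_s)$, with $\tau=l_s/(2\sin k)$. Inserting them formally in (3.2) gives

$$A\approx\int_{-\pi}^{\pi}64\,l_s(|k|)\,\tau(|k|)^2\operatorname{sign}(k)\,|\tilde\psi_0(k)|^2\,\frac{dk}{2\pi}.$$

This is the coefficient in (1.1), averaged over the momenta of the packet. The comparison is only a consistency check. Formula (3.2) itself is exact, and it includes the energies outside the unperturbed band.

5.2. *Saturation of the mean square displacement.* Let $\overline{x^2}(t)=\mathbb E\sum_xx^2|(e^{-itH}\delta_0)(x)|^2$.

PROPOSITION 5.1. *The function $\overline{x^2}(t)$ has a finite limit as $t\to\infty$, and for some constant $B'$,*

$$\overline{x^2}(\infty)-\overline{x^2}(t)=2\pi\Big(\int_{\mathbb R}\frac{N'(E)^2}{\gamma(E)^3}\,dE\Big)\frac{\ln t}t+\frac{B'}t+O(t^{-1-\delta}).$$

PROOF. Let $\mathsf v=i[H,x]$ be the velocity operator and $\mathsf v(t)=e^{itH}\mathsf ve^{-itH}$. Then $\overline{x^2}(t)=\mathbb E\|\int_0^t\mathsf v(t')\delta_0\,dt'\|^2$. By the cyclicity of the trace per unit length, the second derivative of this function is $2\mathbb E\langle\delta_0,\mathsf v(t)\mathsf v\delta_0\rangle$. By translation invariance this equals $2\mathbb E\operatorname{Tr}(\mathsf v(t)\mathsf j)$, where $\mathsf j$ is the current through the bond $\{0,1\}$.

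The operator $\mathsf j$ is the difference of the projections on $\psi_\pm=(\delta_0\pm i\delta_1)/\sqrt2$. Complex conjugation exchanges these two states and reverses time. Therefore

$$\frac{d}{dt}\overline{x^2}(t)=2\big(\bar x_+(t)-\bar x_+(-t)\big),$$

where $\bar x_+$ is the mean position for the initial state $\psi_+$. For this state $\mathcal M=\frac12$. We apply (3.2) and integrate from $t$ to infinity. □

## APPENDIX: PROOFS OF THE SMOOTHING AND ONE-ENERGY ESTIMATES

PROOF OF LEMMA 2.2. By (2.2), the Jacobian of $(\theta_1(4),\theta_2(4))$ with respect to $(V_2,V_3)$ is $-\rho\,\Pi/(r_1r_2)(4)^2$, where $\rho=(\sin^2\alpha+\omega^2)^{1/2}$ and

$$\Pi=\Big(\frac{\sin\alpha}\rho+\frac\omega\rho\sum_{x=0}^2u_1(x)u_2(x)\Big)\big(u_1(3)u_2(2)+u_1(2)u_2(3)\big).$$

We regard $(\sin\alpha,\omega)/\rho$ as an independent point of the unit circle and allow $\omega=0$. Then $\Pi$ is a polynomial in $(V_0,V_1,V_2)$ that depends continuously on parameters in a compact set.

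It is never the zero polynomial. Indeed, $u_i(1)$ and $u_i(2)$ are nonzero polynomials for all initial angles. The first factor equals $\pm1$ if $\omega/\rho=0$, and otherwise its coefficient of $V_1^2$ is a nonzero multiple of $u_1(1)u_2(1)$. The coefficient of $V_2$ in the second factor is $2u_1(2)u_2(2)$. By compactness and absolute continuity, $\mathbb P(|\Pi|\le c)\le\eta/2$ for some $c=c(\eta)>0$ and all values of the parameters.

Choose a smooth function of $V=(V_0,\dots,V_3)$, supported in $(-V_{\max},V_{\max})^4$, within $L^1$ distance $\eta/2$ of the joint density. Multiply it by a smooth cutoff in $\Pi$ that vanishes for $|\Pi|\le c/2$ and equals one for $|\Pi|\ge c$. Call the product $\beta$, and set

$$Rf=\int_{\mathbb R^4}\beta\,f(\mathbf Y(4))\,dV,\qquad S=P^4-R .$$

The fields (2.6) and the derivatives in $V$ act boundedly on $\Pi$, and hence on $\beta$. The measure defining $S$ has total variation at most $\eta$. The chain rule then gives the bound on $S$.

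On the support of $\beta$, Cramer's rule expresses each field (2.6) at the final point as a combination of $\partial_{V_2}$ and $\partial_{V_3}$. The numerators are smooth and vanish on $\mathcal C$, and the denominator is of order $\rho$. The coefficients and their derivatives are thus bounded. One integration by parts in $V$ removes one derivative from $f$, which gives the first bound on $R$. The map is a submersion on the support of $\beta$, so $R$ has a smooth kern and the case $m=0$ extends to measurable $f$.

Finally, the Jacobian is at least $c'\omega$ on the support of $\beta$. For fixed $V_0,V_1$, a given pair of final angles has a bounded number of nondegenerate preimages, by Bézout's theorem. Hölder's inequality and the area formula give the last bound. □

PROOF OF LEMMA 2.1. The operator $\mathcal T_z$ is entire in $z$. It is norm continuous in $E$, because a change of $E$ translates the density of $V_0$.

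The Jacobian of $Y(3)$ with respect to $(V_1,V_2)$ is $\pm u(1)u(2)$, which is a nonzero polynomial. The construction above thus writes $\mathcal T_z^3$ as the sum of two operators. The first has arbitrarily small norm, uniformly on vertical strips. The second is given by a smooth compactly supported density of $(\theta(3),\ln r(3))$. It follows that $\mathcal T_z^3$ is compact, and that $\|\mathcal T_z^3\|\to0$ as $|\operatorname{Im}z|\to\infty$ in vertical strips. The same decomposition in $C^m$ shows, as in Lemma 2.3, that fixed functions are smooth, with bounds that are locally uniform in $E$.

The operators $\mathcal T_z$ and $\mathcal T_{2-z}$ are adjoint for the nondegenerate pairing $\int_0^\pi\varphi(\theta)\varphi'(\frac\pi2-\theta)\,d\theta$ of two functions $\varphi,\varphi'$. They therefore have the same nonzero eigenvalues, with the same multiplicities.

The matrices $T(V_0-E)$ generate a noncompact, strongly irreducible group. Furstenberg's theory [2] then shows that $\gamma>0$, that the angle has a unique stationary law, and that $\mathcal T_0^n\varphi$ converges uniformly to the stationary mean of $\varphi$. It also shows that $\gamma$ is the stationary mean of $\ln r(1)$.

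Hence 1 is a simple eigenvalue of $\mathcal T_0$ and of $\mathcal T_2$, and the rest of their spectra lies in the open unit disc. In particular $\mathcal T_2$ is power bounded, so $\mathbb E\,r(n)^{-2}\le C$. By adjointness, $\varphi_0(\frac\pi2-\theta)$ is the stationary density, which gives the first formula in (2.3). The second follows from the change of variable $\theta\mapsto\theta(1)$ and the identity $JT^{-1}J=T$.

For small $z$ the leading eigenvalue of $\mathcal T_z$ and of $\mathcal T_{2-z}$ is $1-\gamma z+O(z^2)$. Thus $\mathbb E\,r(n)^{-z}$ decays exponentially for small $z>0$. Hölder's inequality and the bound at $z=2$ extend this to $z=1$. The same expansion shows that the pole in (3) is simple and has the stated residue.

It remains to exclude other poles on the lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=2$. By adjointness it suffices to treat the first line. Suppose that $\mathcal T_{i\xi}\varphi=\varphi\ne0$, with $\xi\ne0$, and start the chain at a maximum of $|\varphi|$. Then $r(3)^{-i\xi}\varphi(\theta(3))$ is almost surely equal to a nonzero constant. This confines $Y(3)$ to a set of Lebesgue measure zero, whereas $Y(3)$ has a density. Norm continuity and compactness now give the strip in (3), and the uniformity in $E$ of all the statements. □
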